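\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title[Convergent Koszul Duality]{Convergent Koszul Duality: Banach Lie Algebras and Derived Analytic Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a convergent form of the Lurie--Pridham correspondence. Over a complete valued field of characteristic zero, Kuranishi's construction is an equivalence between the $(\infty,1)$-category of positively graded Fredholm Banach dg Lie algebras and that of germs of derived analytic spaces. The equivalence holds equivariantly for every reductive group, and so covers germs of quotient stacks. The same proof identifies positively graded dg Lie algebras of finite type with \'etale germs of derived schemes. We conclude with some applications, and with a counterexample in degree zero.
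\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background and Motivation}
In characteristic zero, a moduli problem is described near a point by the Maurer--Cartan equation $du+\frac12[u,u]=0$ of a dg Lie algebra $L$. Lurie \cite{Lurie} and Pridham \cite{Pridham} turned this principle into an equivalence between dg Lie algebras and formal moduli problems. In complex geometry and gauge theory one has more structure and expects a stronger conclusion. The terms of $L$ are Banach spaces, its differential is Fredholm, and Kuranishi's method \cite{Kuranishi} produces an analytic germ, not only a formal one. Is this construction also an equivalence? That is, does every derived analytic germ arise, does the germ determine $L$, and does every analytic map come from the Lie algebras?

With analytic moduli problems in view, Kelly \cite{Kelly} developed Koszul duality for complexes of ind-Banach spaces. He recovers a positively graded Lie algebra with dual nuclear terms and Fredholm differentials from its \emph{completed} Chevalley--Eilenberg algebra. That homotopy theory does not detect convergence. For example, the abelian Lie algebra $K[-1]$ describes a line. Its cobar resolution is free on a countable direct sum of copies of $K$. Its homotopy classes of endomorphisms are therefore all the formal series $xK[[x]]$, whether one works with vector spaces or with ind-Banach spaces. We shall see that if one never leaves the world of Banach Lie algebras, one obtains exactly the convergent series, and that all three questions above have a positive answer.

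Let us recall what is known. The formal theory goes back to Quillen \cite{Quillen} and Hinich \cite{Hinich}. Recent work extends it to arbitrary characteristic and general bases \cite{BM,BMN} and to larger classes of nilpotent test algebras \cite{Marlasca}, and determines the largest domain of operadic Koszul duality \cite{Heuts}. These results concern formal or nilpotent completions. On the analytic side, Goldman and Millson \cite{GM} proved that the classical Kuranishi germ is invariant under quasi-isomorphism. Convergent minimal models were constructed by Schuhmacher \cite{Schuhmacher} and Tu \cite{Tu}. Cheung \cite{Cheung} studies analytic $L_\infty$-algebras, and treats a strict Lie model as additional data. All of this goes from Lie algebras to germs. In the other direction, the bar-cobar construction replaces any equation by a quadratic one (see \cite{CMZ} for a recent account), but it does not produce Banach spaces. To our knowledge, neither the existence of Banach Lie models for general derived germs nor their uniqueness was known.

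\subsection*{Outline of Results}
Let $K$ be a complete non-trivially valued field of characteristic zero, such as $\mathbb R$, $\mathbb C$ or $\mathbb Q_p$. Let $\mathbf{Lie}$ be the localisation, at the quasi-isomorphisms, of the category of dg Lie algebras $L^1\to L^2\to\cdots$ whose terms are Banach spaces, whose operations are bounded, and whose underlying complex is Fredholm. The restriction to positive degrees is the one Kuranishi makes when he passes to a slice. Let $\mathbf{Germ}$ be the $(\infty,1)$-category of derived analytic germs. It is opposite to the localisation, at the quasi-isomorphisms, of the category of local dg algebras $K\{x_1,\dots,x_m\}[y]$ with finitely many generators $y$ in each negative degree. Our main result is the following (Theorem \ref{thm:main}).

\begin{introthm}\label{thm:A}
Kuranishi's construction is an equivalence of $(\infty,1)$-categories $\mathbf{Lie}\simeq\mathbf{Germ}$.
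\end{introthm}

Nothing is assumed about the singularity. The tangent complex may be unbounded, and the radii of convergence may tend to zero with the degree.

Moduli of bundles or instantons have automorphisms, so we prove more. For a reductive group $G$, let $\mathbf{Lie}_G$ and $\mathbf{Germ}_G$ be the equivariant versions of these categories. We require $G$ to act on each Banach space $L^i$ with only finitely many isotypic components, so that $\mathfrak g=\mathrm{Lie}(G)$ acts by bounded operators.

\begin{introthm}\label{thm:B}
For every reductive group $G$ there is an equivalence $\mathbf{Lie}_G\simeq\mathbf{Germ}_G$. In particular, the germ at a fixed point of a derived analytic quotient stack $[X/G]$ is controlled by a Banach dg Lie algebra $\mathfrak g\ltimes L$, where $L\in\mathbf{Lie}_G$ is unique up to equivalence.
\end{introthm}

The proof also gives an algebraic statement, again contained in Theorem \ref{thm:main}.

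\begin{introthm}\label{thm:C}
Let $K$ be any field of characteristic zero. Consider the category of positively graded dg Lie algebras which are finite-dimensional in each degree. Its localisation at the quasi-isomorphisms is equivalent to the localisation of the category of pointed affine dg schemes of finite type at the maps which are \'etale at the base point. The same holds $G$-equivariantly.
\end{introthm}

Thus the size of the Lie algebras one allows determines the size of the neighbourhood one sees. Finite-dimensional terms give \'etale germs, Banach terms give analytic germs, and arbitrary terms give formal germs. As an application, two Fredholm Lie algebras with finite-dimensional total cohomology which are abstractly quasi-isomorphic are quasi-isomorphic through Banach Lie algebras (Corollary \ref{cor:artin}). We also show that one cannot simply allow terms of degree zero in Theorem \ref{thm:A} (Proposition \ref{prop:counter}).

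The main construction is visible in one variable. The analytic equation $f(p)=0$ is equivalent to
$$f(w)=(w-p)\,g(w),$$
which is a \emph{quadratic} equation for the pair $(p,g)$, with $g$ in a Banach space of power series. In general we apply the cobar construction only in the directions of positive degree, where it has finite type. This gives a family of curved Lie algebras depending analytically on a point $p$. We then tensor with the Koszul complex of $p$, whose differential is affine in $p$. The result is a single Banach Lie algebra.

\subsection*{Structure of the Paper}
Section \ref{sec:germs} introduces the categories involved. Section \ref{sec:homotopy} sets up their homotopy theory and recalls Kuranishi models. Section \ref{sec:invariants} contains the invariant theory, and is not needed when $G$ is trivial. In Section \ref{sec:rect} we prove the rectification theorem and deduce Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. Section \ref{sec:examples} gives applications.

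\subsection*{Notation and Conventions}
\begin{itemize}
\item $K$ has characteristic zero, and $G$ is a reductive algebraic group over $K$, possibly disconnected or trivial. We omit $G$ from the notation when it is trivial.
\item We treat two settings at once. In the \textbf{analytic setting}, $K$ is complete for a non-trivial absolute value. A \textbf{$G$-space} is then a Banach space $B$ with a bounded coaction $B\to C\otimes B$, for some finite-dimensional subcoalgebra $C\subset K[G]$. Averaging over $G$ is a bounded operator on any $G$-space.
\item In the \textbf{algebraic setting}, a $G$-space is a finite-dimensional representation, and `convergent' means `polynomial'.
\item Structure maps, morphisms and homotopies are equivariant, and bounded in each degree.
\item If $K$ is non-Archimedean, norms are ultrametric, and $\ell^1$-sums of Banach spaces are to be read as $c_0$-sums.
\item Gradings are cohomological, $V[1]^j=V^{j+1}$, and we use the Koszul sign rule.
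\item Ordinary categories are written $\mathsf C$. Their $(\infty,1)$-categorical localisations, formed in a larger universe, are written $\mathbf C$.
\end{itemize}

\section{Lie Algebras and Germs}\label{sec:germs}

\subsection{Fredholm Lie Algebras}

\begin{defn}
A bounded-below complex of $G$-spaces is \textbf{Fredholm} if it is homotopy equivalent to a complex of finite-dimensional representations.
\end{defn}

Such a complex is the direct sum of its cohomology and a contractible complex. Hence a quasi-isomorphism of Fredholm complexes is a homotopy equivalence. If two terms of a degree-wise split exact sequence are Fredholm, then so is the third. Sobolev completions of elliptic complexes on compact manifolds are Fredholm.

\begin{defn}
$\mathsf{Lie}_G$ is the category of dg Lie algebras $L=\bigoplus_{i\ge1}L^i$ in $G$-spaces whose underlying complex is Fredholm.
\end{defn}

A \textbf{curved} dg Lie algebra is a graded Lie algebra with a derivation $d$ of degree $1$ and an element $\omega$ of degree $2$, such that $d^2=[\omega,-]$ and $d\omega=0$. For $u$ of degree $1$ put $F(u)=\omega+du+\frac12[u,u]$. We have the Bianchi identity $dF(u)+[u,F(u)]=0$. If $F(\zeta)=0$, then $d+[\zeta,-]$ squares to zero.

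\subsection{Germs}
Let $V$ and $W$ be graded $G$-spaces in degrees $\ge0$. A \textbf{power series} $f:V\to W$ of degree $e$ is a sequence $(f_n)_{n\ge1}$ of graded symmetric $n$-linear maps of degree $e$. We write $f(v)=\sum_n f_n(v,\dots,v)$. Here $v=(v_0,v_1,\dots)$ is a \emph{point} of $V$, meaning a degree $0$ element of $\mathfrak a\otimes V$ for a nilpotent graded commutative algebra $\mathfrak a$. We write $Df(v)$ for the derivative.

The component $f^j$ of $f$ in $W^j$ is a polynomial in $v_1,\dots,v_{j-e}$. It is homogeneous of degree $j-e$ when $v_i$ is given degree $i$. Its finitely many \textbf{coefficients} are power series in $v_0$, with values in Banach spaces of multilinear maps. We say that $f$ is \textbf{convergent} if every coefficient has positive radius of convergence. No uniformity in $j$ is required. Convergent series are closed under composition.

\begin{defn}
A \textbf{Fredholm germ} is a pair $(V,Q)$, where $Q:V\to V$ is a convergent series of degree $1$ such that $DQ(v)Q(v)=0$, and such that the \textbf{tangent complex} $TV=(V,Q_1)$ is Fredholm. A \textbf{morphism} $(V,Q)\to(V',Q')$ is a convergent series $f$ of degree $0$ with $Df(v)Q(v)=Q'(f(v))$. It is a \textbf{weak equivalence} if $f_1$ is a quasi-isomorphism.

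We denote this category by $\mathsf{Germ}^{\Fr}_G$. A germ is of \textbf{finite type} if each $V^j$ is finite-dimensional. The full subcategory of such germs is $\mathsf{Germ}_G$.
\end{defn}

In other words, $V[-1]$ is a convergent $L_\infty$-algebra in positive degrees. For degree reasons, $Q$ has no component in $V^0$. We use this repeatedly. A Lie algebra $L\in\mathsf{Lie}_G$ gives the germ $(L[1],F)$, and this defines a functor
$$\mathsf{Lie}_G\to\mathsf{Germ}^{\Fr}_G.$$

Let $X=(V,Q)$ be of finite type, with coordinates $x$ on $V^0$ and $y$ on $V^{\ge1}$. Its algebra of functions is $A=K\{x\}[y]$, or $K[x,y]$ in the algebraic setting. The differential is determined by $d_Av=-Q(v)$, where $v$ is the tautological point. This identifies $\mathsf{Germ}_G^{op}$ with the category of augmented $G$-dg algebras of this form. In the analytic setting these are the resolvents of \cite{Palamodov}. In the algebraic setting they define the pointed affine dg schemes of Theorem \ref{thm:C}, and the weak equivalences are the maps which are \'etale at the base point.

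For a $G$-space $B$, write $A(B)$ for the corresponding series with coefficients in $B$. A morphism $\tau:X\to L[1]$ is a family of elements $\tau^i\in A^{1-i}(L^i)^G$, vanishing at the origin, such that
\begin{equation}\label{eq:MC}
d_A\tau+d\tau+\tfrac12[\tau,\tau]=0.
\end{equation}

The following well-known fact reconciles our definition with the one in the introduction.

\begin{lem}\label{lem:qis}
In the analytic setting, a morphism of finite type germs is a weak equivalence if and only if it induces a quasi-isomorphism on functions.
\end{lem}

\begin{proof}
Each $A^j$ is finite over the Noetherian local ring $A^0$, so the cohomology of the completion $\hat A$ is the completion of $H^*(A)$. A map of analytic local algebras, or of finite modules over one, is bijective if and only if its completion is. We may therefore pass to completions. There a tangent quasi-isomorphism is a quasi-isomorphism, by the filtration by powers of the augmentation ideal $\mathfrak m$. The converse holds because $\mathfrak m/\mathfrak m^2$ computes $\mathbb L_{K/\hat A}[-1]$.
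\end{proof}

\section{Homotopy Theory of Germs}\label{sec:homotopy}

\subsection{Fibration Categories}
We use Brown's categories of fibrant objects \cite{Brown}, with weak equivalences satisfying 2-out-of-6, and call them \textbf{fibration categories}. A functor between them is \textbf{exact} if it preserves weak equivalences, fibrations, the terminal object, and pullbacks along fibrations.

\begin{thm}[Cisinski; {\cite[Th\'eor\`eme 3.19]{Cis1}}, {\cite[Th\'eor\`eme 3.25]{Cis2}}, see also {\cite[\S2]{KS}}]\label{thm:cisinski}
Let $\Phi:\mathsf C\to\mathsf D$ be an exact functor of fibration categories which reflects weak equivalences. Suppose that for every $g:V\to\Phi(c)$ there are a morphism $\pi:c'\to c$ and weak equivalences $a:Z\to V$ and $b:Z\to\Phi(c')$ with $ga=\Phi(\pi)b$. Then $\Phi$ induces an equivalence $\mathbf C\simeq\mathbf D$.
\end{thm}

A morphism in $\mathsf{Lie}_G$ is a \textbf{fibration} if it is a split epimorphism of $G$-spaces in each degree. A morphism of germs $V\to W$ is a \textbf{fibration} if an invertible convergent change of coordinates $V\cong W\oplus E$ turns it into the linear projection. For a smooth analogue of the next result, in finite amplitude, see \cite{BLX}.

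\begin{prop}\label{prop:fib}
$\mathsf{Lie}_G$, $\mathsf{Germ}_G$ and $\mathsf{Germ}^{\Fr}_G$ are fibration categories. The functors from the first two to the third are exact and reflect weak equivalences.
\end{prop}

\begin{proof}
Fibrations contain the isomorphisms and the maps to $0$, and are closed under composition. The pullback of a projection $W\oplus E\to W$ along $g:U\to W$ is $U\oplus E$, where the $E$-component of $Q$ is composed with $g$. The tangent complex of the fibre is $E$ in both cases. Hence the pullback is Fredholm, and acyclic fibrations are stable under pullback. The same applies to Lie algebras, and the last assertion follows. It remains to construct path objects.

Let $\Omega_{\le i}\subset K[t,dt]$ be spanned by the monomials of total degree at most $i$ in $t$ and $dt$. For $L\in\mathsf{Lie}_G$ put
$$L^I=\bigoplus_{i\ge1}\Omega_{\le i}\otimes L^i .$$
This is a dg Lie subalgebra of $K[t,dt]\otimes L$, and integration in $t$ contracts it onto the constant paths $L$. Evaluation $L^I\to L\times L$ at $0$ and $1$ is split by $(u,u')\mapsto(1-t)u+tu'$. So $L^I$ is a path object.

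For germs we use Sullivan's cylinder \cite{Sullivan}. Put $PV=V\oplus V\oplus V[-1]$, with
$$Q_P(v,u,\beta)=(Q(v),0,u).$$
The inclusion $v\mapsto(v,0,0)$ is a weak equivalence. Let $\psi$ be the degree $-1$ vector field $(\beta,0,0)$. The vector field $[Q_P,\psi]$ commutes with $Q_P$. Its flow fixes $u$ and $\beta$, and satisfies
$$\dot v(t)=u+DQ(v(t))\beta,\qquad v(0)=v.$$
The component of $DQ(v)\beta$ in $V^j$ involves only $v_i$ and $\beta_i$ with $i<j$. So $v_0(t)=v_0+tu_0$, and the other $v_j(t)$ are found by successive integration. Each is a polynomial in $t$ and the variables of positive degree, with coefficients convergent in $(v_0,tu_0)$. Indeed, integration preserves this form, because $|1/k|$ grows at most polynomially in $k$.

We obtain a morphism $(v,v(1)):PV\to V\times V$ which restricts to the diagonal on $V$. Moreover $v_j(1)-v_j-u_j$ depends only on the components with index less than $j$. Therefore $(v,v(1),\beta)$ is a system of coordinates on $PV$, and $PV\to V\times V$ is a fibration. If $V$ has finite type, then so does $PV$.
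\end{proof}

\subsection{Kuranishi Models}
The next result is the derived form of Kuranishi's construction. Compare \cite{Schuhmacher,Tu}.

\begin{prop}\label{prop:kuranishi}
Every Fredholm germ $(V,Q)$ receives a weak equivalence from a finite type germ $(H,R)$ with $H=H^*(TV)$ and $R_1=0$. Consequently $\mathbf{Germ}_G\to\mathbf{Germ}^{\Fr}_G$ is an equivalence.
\end{prop}

\begin{proof}
Choose chain maps $\jmath:H\to V$ and $\varpi:V\to H$, and a homotopy $h$, with
$$\varpi\jmath=1,\qquad 1-\jmath\varpi=Q_1h+hQ_1,\qquad h\jmath=0,\quad \varpi h=0,\quad h^2=0.$$
Put $Q_{\ge2}=Q-Q_1$. By the homotopy transfer theorem (\cite[\S10.3]{LV}, \cite[\S4]{FM}), the equations
$$k(v)=\jmath v-hQ_{\ge2}(k(v)),\qquad R(v)=\varpi Q_{\ge2}(k(v))$$
define a formal germ $(H,R)$ and a formal morphism $k:H\to V$. We check that $k$ converges.

The component $k^0$ converges by the analytic implicit function theorem. For $j\ge1$ we have
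$$Q_{\ge2}^{j+1}(k)=B_j(k^0)k^j+C_j(k^0,\dots,k^{j-1}),$$
with $B_j$ and $C_j$ convergent and $B_j(0)=0$. Hence $k^j=(1+hB_j(k^0))^{-1}(\jmath v_j-hC_j)$ converges, by induction on $j$. So $R$ converges too.

The last assertion follows from Theorem \ref{thm:cisinski}, with $Z=c'=H$. In the algebraic setting the two categories coincide, and we use the proposition only in the analytic setting.
\end{proof}

We call $(H,R)$ a \textbf{Kuranishi model}. When $V=L[1]$, the zero locus of $R$ in $H^1(L)$ is the classical Kuranishi germ of $L$.

\section{Separating the Invariants}\label{sec:invariants}

A space of analytic functions on a representation usually has infinitely many isotypic components, so it is not a $G$-space. We avoid this by arranging that the non-polynomial dependence involves only invariant variables. This is a derived version of Luna's theorem on invariant analytic functions \cite{Luna}.

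Suppose given a finite-dimensional representation $S\oplus N$, with $G$ acting trivially on $S$. In the algebraic setting we take $S=0$. Let $\OO(B)$ be the space of $B$-valued series which are convergent in the coordinates of $S$ and polynomial in those of $N$. Put $\OO=\OO(K)$.

\begin{defn}
Let $X=(V,Q)$ be of finite type. A morphism $\tau:X\to L[1]$ is \textbf{split} if there is such a decomposition $V^0=S\oplus N$ for which all coefficients of $Q$ and $\tau$ lie in spaces $\OO(B)$.
\end{defn}

If $G$ is trivial, or in the algebraic setting, every morphism is split. For the rest of this section we work in the analytic setting.

\subsection{Division}
The following lemma uses the usual estimate from the Grauert--Hironaka division theorem.

\begin{lem}\label{lem:division}
Let $P=K[s,x]$ be a polynomial ring whose variables have positive integer weights. Let $\Gamma$ be a weight-graded submodule of a finitely generated free weight-graded $P$-module $E$. There are homogeneous elements $g_1,\dots,g_l\in\Gamma$ and homogeneous $K$-linear maps $q_i:E\to P$ and $\nf:E\to E$ with
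$$f=\sum_i q_i(f)g_i+\nf(f),\qquad \nf(\Gamma)=0 .$$
These maps do not increase the degree in $x$. For the sum of the absolute values of the coefficients, they have norm at most $C^{n+1}$ in weight $n$, for some constant $C$.
\end{lem}

\begin{proof}
Choose a monomial order which first compares degrees in $x$, and a monic homogeneous Gr\"obner basis $g_1,\dots,g_l$ of $\Gamma$. Define linear maps on a monomial $\mu$ as follows. If $\mu=\mu'\,\mathrm{in}(g_i)$, with $i$ least, put $T\mu=\mu-\mu'g_i$ and $q_i^0\mu=\mu'$. If there is no such $i$, put $\nf^0\mu=\mu$. All other values are zero.

Then $1-T=\sum g_iq_i^0+\nf^0$. The map $T$ preserves weights, is nilpotent in each weight, and does not increase the degree in $x$. Put $q_i=q_i^0(1-T)^{-1}$ and $\nf=\nf^0(1-T)^{-1}$. Since the $g_i$ form a Gr\"obner basis, $\nf(\Gamma)=0$.

There is an integer-valued function $\ell$ on monomials, additive for multiplication, for which $\mathrm{in}(g_i)$ is strictly larger than the other monomials of $g_i$, for every $i$ (see \cite[\S15.8]{Eisenbud}). Give $\mu$ the norm $\lambda^{\ell(\mu)}$. For large $\lambda$, the resulting $\ell^1$-norm satisfies $\|T\|\le\frac12$, so $q_i$ and $\nf$ are bounded. In weight $n$ this norm differs from the original one by a factor at most exponential in $n$.
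\end{proof}

\subsection{Split Presentations}
Let $x$ be coordinates on a representation $N$, and let $\sigma_1,\dots,\sigma_k$ be homogeneous generators of $K[x]^G$ of positive degree. Consider the dg algebra
$$\mathcal R=K\{s_1,\dots,s_k\}[x,\eta_1,\dots,\eta_k],\qquad d\eta_i=s_i-\sigma_i(x),$$
where $s_i$ and $\eta_i$ are invariant, of degrees $0$ and $-1$. Let $\rho:\mathcal R\to K\{x\}$ send $s$ to $\sigma(x)$ and $\eta$ to $0$.

\begin{lem}\label{lem:luna}
For every $G$-space $B$, the map $\rho:\mathcal R(B)^G\to K\{x\}(B)^G$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
Give $x$ weight $1$, and give $s_i$ and $\eta_i$ weight $\deg\sigma_i$. The Koszul complex $K[s,x,\eta]$ is a resolution of $K[x]$. In each of its degrees, apply Lemma \ref{lem:division} to the module $\Gamma$ of boundaries, and write $g_i=d\tilde g_i$.

An element of $\mathcal R(B)$ is a series of bounded degree in $x$ whose weight components grow at most exponentially. So the maps $q_i$ can be applied to it. If $f$ is a cycle with $\rho f=0$, then its weight components lie in $\Gamma\otimes B$. Hence $f=d\big(\sum q_i(f)\tilde g_i\big)$. If $f$ is invariant, we may average this primitive. Thus the kernel of $\rho$ on invariants is acyclic.

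Now let $f=\sum f_n\in K\{x\}(B)^G$. Each $f_n$ lies in $J\otimes B$, where $J\subset K[x]$ is a fixed finite sum of isotypic components. By Hilbert's finiteness theorem, $J$ is a finite $K[x]^G$-module. Suppose its generators have degree at most $c$. Then every element of $J$ is congruent, modulo the $s_i-\sigma_i(x)$, to a polynomial of degree at most $c$ in $x$. Hence each $\nf(f_n)$ has degree at most $c$ in $x$. It follows that $\sum\nf(f_n)$ lies in $\mathcal R(B)$. It maps to $f$, and so does its average.
\end{proof}

\begin{prop}\label{prop:split}
Let $X$ be of finite type. Every morphism $\tau:X\to L[1]$ is the composite of a weak equivalence $X\to\tilde X$ and a split morphism $\tilde\tau:\tilde X\to L[1]$.
\end{prop}

\begin{proof}
Write $X=(V,Q)$ and $A=K\{x\}[y]$, and take $N=V^0$. We define an equivariant differential on $\tilde A=\mathcal R[y]$, extending that of $\mathcal R$, for which $\rho:\tilde A\to A$ is a chain map. Let $A_j$ and $\tilde A_j$ be the subalgebras involving only the $y$ of degree $\ge-j$.

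Suppose the differential has been defined on $\tilde A_{j-1}$. Filter by the degree of the monomials in $y$. The filtration is finite in each degree, and on the associated graded only the differential of $\mathcal R$ survives. By Lemma \ref{lem:luna}, the map $\tilde A_{j-1}(B)^G\to A_{j-1}(B)^G$ is a surjective quasi-isomorphism for every $B$. In particular it is surjective on cycles. The differentials of the generators of degree $-j$ form a cycle in $A_{j-1}(V^j)^G$. Any lift of this cycle defines the differential on $\tilde A_j$.

This gives a finite type germ $\tilde X$ with $\tilde V^0=K^k\oplus N$, and a morphism $X\to\tilde X$. The dual of its tangent map is surjective. The kernel is spanned by the $\eta_i$ and the linear parts of the $d\eta_i$, so it is acyclic. Thus $X\to\tilde X$ is a weak equivalence.

Finally, we lift the $\tau^i$ to elements $\tilde\tau^i\in\tilde A(L^i)^G$ satisfying \eqref{eq:MC}, by induction on $i$. By the Bianchi identity,
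$$c=d\tilde\tau^{i-1}+\tfrac12\sum_{a+b=i}[\tilde\tau^a,\tilde\tau^b]$$
is a cycle in $\tilde A(L^i)^G$, and $\rho c=-d_A\tau^i$. The map $\tilde A(L^i)^G\to A(L^i)^G$ is surjective with acyclic kernel. So $\tau^i$ has a lift with $d_{\tilde A}\tilde\tau^i=-c$. The resulting morphism $\tilde\tau$ is split, with $S=K^k$.
\end{proof}

\section{Rectification}\label{sec:rect}

We return to both settings, and fix $L\in\mathsf{Lie}_G$.

\subsection{The Fibrewise Cobar Construction}

\begin{defn}
A \textbf{quadratic family over $L$} is a Fredholm germ $Y=V^0\oplus\mathfrak n[1]$ with the following properties.
\begin{enumerate}
\item $V^0=S\oplus N$ is finite-dimensional, and $\mathfrak n=L\oplus\mathfrak k$ is a positively graded $G$-space.
\item For $p\in V^0$ and $z\in\mathfrak n[1]$ we have $Q(p,z)=\omega(p)+\delta(p)z+\frac12[z,z]_p$, where all components of $\omega$, $\delta$ and $[-,-]$ lie in spaces $\OO(B)$.
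\item The linear projection $\pi:Y\to L[1]$ is a morphism.
\end{enumerate}
\end{defn}

Since $Q$ has no component in $V^0$, the equation $DQ\,Q=0$ says that $(\omega,\delta,[-,-])$ is a curved dg Lie structure on $\mathfrak n$ with coefficients in $\OO$. So $Y$ is a bundle of curved dg Lie algebras, as in \cite{BCHR}. We have $\omega(0)=0$, and condition (3) says that
\begin{equation}\label{eq:pi}
\pi\omega=0,\qquad \pi\delta=d\pi,\qquad \pi[z,z']=[\pi z,\pi z'].
\end{equation}

\begin{prop}\label{prop:cobar}
Every split morphism $\tau:X\to L[1]$ is the composite of a weak equivalence $X\to Y$ and the projection $\pi$ of a quadratic family over $L$.
\end{prop}

\begin{proof}
Let $X=(V,Q)$, and let $y$ be coordinates on $V^{\ge1}$. For each non-constant monomial $y^\beta$, introduce a generator $e_\beta$ of degree $1-\deg y^\beta\ge2$. The free graded Lie algebra $\mathfrak f$ on the $e_\beta$ is finite-dimensional in each degree. Put $\alpha=\sum y^\beta e_\beta$, and let $G$ act on $\mathfrak f$ so that $\alpha$ is invariant.

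Comparing coefficients of monomials in $y$, we see that the equation
\begin{equation}\label{eq:alpha}
d_A\alpha+\omega+\delta\alpha+\tfrac12[\alpha,\alpha]=0
\end{equation}
determines an element $\omega\in\OO(\mathfrak f^2)$ and an $\OO$-linear derivation $\delta$ of $\OO\otimes\mathfrak f$ of degree $1$. Apply $d_A$, which vanishes on $\OO$, and substitute \eqref{eq:alpha}. The result is
$$\delta\omega+\delta^2\alpha-[\omega,\alpha]=0 .$$
Hence $\delta\omega=0$ and $\delta^2=[\omega,-]$. We obtain a finite type germ
$$X'=V^0\oplus\mathfrak f[1],\qquad Q'(p,z)=\omega(p)+\delta(p)z+\tfrac12[z,z].$$
Equation \eqref{eq:alpha} says that $(p,\alpha):X\to X'$ is a morphism.

Its tangent map is the identity on the quotient complex $V^0$. On the subcomplexes it is the inclusion $V^{\ge1}\to(\mathfrak f,\delta(0))[1]$. Now $(\mathfrak f,\delta(0))$ is the bar-cobar construction of the $L_\infty$-algebra $V^{\ge1}[-1]$. An $L_\infty$-algebra includes quasi-isomorphically into its bar-cobar construction \cite[\S11.4]{LV}. So $X\to X'$ is a weak equivalence.

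Next, there are a unique $\tau_0\in\OO(L^1)$ and a unique $\OO$-linear map of graded Lie algebras $\phi:\OO\otimes\mathfrak f\to\OO(L)$ with $\tau=\tau_0+\phi\alpha$. Equations \eqref{eq:MC} and \eqref{eq:alpha} give
$$F(\tau_0)-\phi\omega+\big((d+[\tau_0,-])\phi-\phi\delta\big)\alpha=0 .$$
Hence $\phi\omega=F(\tau_0)$ and $\phi\delta=(d+[\tau_0,-])\phi$. This says that
$$\tau'(p,z)=\tau_0(p)+\phi(p)z$$
is a morphism $X'\to L[1]$. It extends $\tau$, and it is affine in $z$.

Finally, let $Y=X'\times_{L[1]}L^I[1]$, formed using $\tau'$ and evaluation at $t=0$. Let $\pi$ be evaluation at $t=1$. Constant paths give a weak equivalence $X'\to Y$ whose composite with $\pi$ is $\tau'$. A path starting at $\tau'(p,z)$ can be written uniquely as
$$\Gamma=(1-t)\tau'(p,z)+tu+\gamma,$$
with $u\in L$ and $\gamma\in L^I_0=\ker(L^I\to L\times L)$. In the coordinates $(p,z,u,\gamma)$ we have $\pi=u$, and the components of $Q$ are
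$$0,\qquad Q'(p,z),\qquad F(u),\qquad F(\Gamma)-(1-t)F(\tau'(p,z))-tF(u).$$
These have degree at most two in $(z,u,\gamma)$, with coefficients in spaces $\OO(B)$. So $Y$ is a quadratic family, with $\mathfrak k=\mathfrak f\oplus L^I_0$.
\end{proof}

\subsection{Banach Koszul Complexes}
Choose linear coordinates $w_1,\dots,w_m$ on $V^0$ adapted to $S\oplus N$. Let $\xi_1,\dots,\xi_m$ be variables of degree $-1$ which transform under $G$ as the $w_a$ do. For $p\in V^0$ put
$$\partial=\sum_a w_a\frac{\partial}{\partial\xi_a},\qquad \iota_p=\sum_a p_a\frac{\partial}{\partial\xi_a}.$$

Let $B$ be a $G$-space, $r>0$ and $n\ge0$. Define $\KK_{r,n}(B)$ to be the space of series $\sum b_{\nu J}w^\nu\xi_J$, with $b_{\nu J}\in B$, such that
\begin{enumerate}
\item the norm $\sum\|b_{\nu J}\|r^{|\nu|}$ is finite, and
\item the total degree in the variables $w_a$ and $\xi_a$ belonging to $N$ is at most $n$.
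\end{enumerate}
Since $G$ acts trivially on $S$, this is a graded $G$-space. It lies in degrees $[-m,0]$, and $\partial$ and $\iota_p$ act on it by bounded operators. A bounded bilinear map $B\times B'\to B''$ induces a bounded map
$$\KK_{r,n}(B)\times\KK_{r',n'}(B')\to\KK_{r'',n''}(B'')$$
whenever $r''\le\min(r,r')$ and $n''\ge n+n'$. Let $\overline{\KK}_{r,n}(B)$ be the subspace of series without constant term.

\begin{lem}\label{lem:koszul}
The complex $(\overline{\KK}_{r,n}(B),\partial)$ has a bounded equivariant contraction.
\end{lem}

\begin{proof}
The complex $\KK_{r,n}(B)$ is the tensor product of the complex for $S$, with coefficients in $B$, and the finite-dimensional complex for $N$. The latter is a sum of homogeneous pieces of a polynomial Koszul complex. It contracts onto $K$, and does so equivariantly because $G$ is reductive.

For the former, let $a$ be the least index occurring in a non-constant monomial $w^\nu\xi_J$. Send this monomial to $\xi_a(w^\nu/w_a)\xi_J$ if $a\notin J$, and to $0$ if $a\in J$. This is a contraction onto the constants, of norm at most $1/r$.
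\end{proof}

\subsection{Absorbing the Base}
The next theorem is the key step.

\begin{thm}\label{thm:absorb}
Let $Y$ be a quadratic family over $L$. There are a morphism $\pi':L'\to L$ in $\mathsf{Lie}_G$ and an acyclic fibration of germs $e:L'[1]\to Y$ such that $\pi e=\pi'$.
\end{thm}

\begin{proof}
\emph{Step 1: a curved Lie algebra.} Only finitely many components of $\omega$, $\delta$ and $[-,-]$ take values in a given $\mathfrak n^i$. Choose $r_1\ge r_2\ge\cdots>0$ and integers $m_i\ge0$ such that these components lie in spaces $\KK_{r_i,m_i}(B)$. Put $n_0=0$, $n_i=m_i+2n_{i-1}$, and $\KK_i=\KK_{r_i,n_i}$.

With these choices, $\bigoplus_i\KK_i(\mathfrak n^i)$ is closed under the $\OO[\xi]$-linear extensions of $\delta$ and of the bracket. It is a curved dg Lie algebra, with differential $\partial+\delta$ and curvature $\omega$. By \eqref{eq:pi}, the elements $z$ for which $\pi z$ is constant form a curved subalgebra
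$$M_0=L\oplus\bigoplus_i\KK_i(\mathfrak k^i).$$
It is bounded below, and it is a finite sum of $G$-spaces in each degree.

The operators $\iota_p$ are derivations of $M_0$ of degree $1$. They anticommute with each other and with $\partial+\delta$, and they kill $\omega$. We may therefore form the curved dg Lie algebra
$$M=V^0[-1]\oplus M_0,\qquad [p,p']=0,\quad [p,z]=-\iota_pz,\quad dp=0 .$$
Its Maurer--Cartan map is
\begin{equation}\label{eq:FM}
F_M(p+z)=\omega+(\partial-\iota_p)z+\delta z+\tfrac12[z,z].
\end{equation}

\emph{Step 2: removing the curvature.} We construct an invariant solution of $F_M(\zeta)=0$ of the form $\zeta=\zeta_1+\dots+\zeta_m$, where $\zeta_a\in\KK_{a+1}(\mathfrak k^{a+1})$ has degree $a$ in $\xi$. The component of the equation of degree $a$ in $\xi$ is $\partial\zeta_{a+1}+c_a=0$, where
$$c_0=\omega,\qquad c_a=\delta\zeta_a+\tfrac12\sum_{b+b'=a}[\zeta_b,\zeta_{b'}]\quad(a\ge1).$$
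We have $c_a\in\overline{\KK}_{a+2}(\mathfrak k^{a+2})$. For $a=0$ this uses $\omega(0)=0$ and $\pi\omega=0$.

Suppose the equations hold in degrees below $a$. Then $c_a$ is the lowest term of $F_M(\zeta_1+\dots+\zeta_a)$, and the Bianchi identity gives $\partial c_a=0$. Lemma \ref{lem:koszul} now provides an invariant $\zeta_{a+1}$. It vanishes for $a\ge m$, since there are only $m$ variables $\xi$.

Let $M_\zeta$ be $M$ with the differential $d_\zeta=d+[\zeta,-]$. It is an uncurved dg Lie algebra, and its Maurer--Cartan map is $p+z\mapsto F_M(p+\zeta+z)$. Define $\pi':M_\zeta\to L$ by $\pi'(p+z)=\pi z$. This is a morphism of dg Lie algebras. Indeed, we have \eqref{eq:pi} and $\pi\zeta=0$, and $\partial$ and $\iota_p$ kill constants.

\emph{Step 3: evaluation.} Let $\ev_p$ be the substitution $w=p$, $\xi=0$. Define a power series $e:M_\zeta[1]\to Y$ by
$$e(p,z)=(p,\ev_pz).$$
We have $\ev_p\circ(\partial-\iota_p)=0$ and $\ev_p\zeta=0$. So \eqref{eq:FM} gives
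$$\ev_pF_M(p+\zeta+z)=\omega(p)+\delta(p)\ev_pz+\tfrac12[\ev_pz,\ev_pz]_p=Q(e(p,z)).$$
Since $F_M$ has no component in $V^0$, the left-hand side is $De\cdot F_M(p+\zeta+z)$. Thus $e$ satisfies the equation of a morphism. Clearly $\pi e=\pi'$.

In particular, the linear part $e_1$ is a chain map. As graded spaces,
$$M=V^0[-1]\oplus\mathfrak n\oplus\overline M,\qquad \overline M=\bigoplus_i\overline{\KK}_i(\mathfrak k^i),$$
and $e_1$ is the projection with kernel $\overline M$.

We claim that $(\overline M,d_\zeta)$ is contractible. Let $\chi$ be the contraction of $(\overline M,\partial)$ given by Lemma \ref{lem:koszul}. It preserves the index $i$, while $d_\zeta-\partial$ raises it. Hence $d_\zeta\chi+\chi d_\zeta=1+\theta$, where $\theta$ raises $i$. In total degree $j$ only the indices $j\le i\le j+m$ occur, so $\theta^{m+1}=0$. Thus $1+\theta$ is a null-homotopic automorphism of $\overline M$. This proves the claim.

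\emph{Step 4: a slice.} Since $\overline M$ is contractible, there is a decomposition of $G$-spaces $\overline M^1=d_\zeta\overline M^0\oplus U$, and the complex $U\to\overline M^2\to\overline M^3\to\cdots$ is contractible. Put
$$L'=\big(V^0[-1]\oplus\mathfrak n^1\oplus U\big)\oplus\bigoplus_{j\ge2}M^j .$$
This is a positively graded dg Lie subalgebra of $M_\zeta$. The map $e_1:L'[1]\to TY$ is degree-wise split surjective with contractible kernel. So it is a homotopy equivalence, and $L'$ is Fredholm.

Write $z=z'+\bar z$, with $z'\in\mathfrak n$ and $\bar z\in\overline M$. Then
$$e(p,z)=(p,\;z'+\ev_p\bar z).$$
The component in $\mathfrak n^i$ is linear in $z$. Its term of order $n$ in $p$ has norm at most $(C/r_i)^n$, for a constant $C$, so $e$ is convergent on $L'[1]$. In the algebraic setting it is polynomial. Finally,
$$(p,z',\bar z)\mapsto(p,\;z'+\ev_p\bar z,\;\bar z)$$
is an invertible convergent change of coordinates, and it turns $e$ into a linear projection. So $e$ is an acyclic fibration.
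\end{proof}

\subsection{An Equivalence of $(\infty,1)$-Categories}

\begin{thm}[Convergent Koszul Duality]\label{thm:main}
In both the analytic and the algebraic setting, the functors
$$\mathbf{Lie}_G\longrightarrow\mathbf{Germ}^{\Fr}_G\longleftarrow\mathbf{Germ}_G$$
are equivalences of $(\infty,1)$-categories. In the analytic setting, the resulting equivalence $\mathbf{Lie}_G\simeq\mathbf{Germ}_G$ sends a Lie algebra to its Kuranishi model.
\end{thm}

\begin{proof}
The right-hand functor is an equivalence by Proposition \ref{prop:kuranishi}, and is the identity in the algebraic setting. For the left-hand functor we apply Theorem \ref{thm:cisinski}. By Proposition \ref{prop:fib}, the functor is exact and reflects weak equivalences.

Let $g:V\to L[1]$ be a morphism of Fredholm germs. Choose a weak equivalence $X\to V$ with $X$ of finite type. By Propositions \ref{prop:split} and \ref{prop:cobar}, the composite $X\to L[1]$ factors as a weak equivalence $X\to Y$ followed by the projection $\pi$ of a quadratic family. Theorem \ref{thm:absorb} gives $\pi':L'\to L$ and an acyclic fibration $e:L'[1]\to Y$ with $\pi e=\pi'$.

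Put $Z=X\times_YL'[1]$. The projection $Z\to X$ is an acyclic fibration, so the composite $a:Z\to X\to V$ is a weak equivalence. The projection $b:Z\to L'[1]$ is a weak equivalence by 2-out-of-3. Finally, $ga=\pi eb=\pi'b$.
\end{proof}

Together with Lemma \ref{lem:qis}, this proves Theorems \ref{thm:A} and \ref{thm:C}, and the equivalence in Theorem \ref{thm:B}.

\section{Examples, Applications, and Further Directions}\label{sec:examples}

Throughout this section we work in the analytic setting.

\subsection{Analytic Singularities}
Let $G$ be trivial.

\begin{cor}
Let $\Lambda=K\{x\}/I$ be an analytic local algebra. There is an $L\in\mathsf{Lie}$ such that the algebra of functions on its Kuranishi model is a resolution of $\Lambda$. Any two such Lie algebras are joined by a zigzag of quasi-isomorphisms in $\mathsf{Lie}$.
\end{cor}

\begin{proof}
Since $K\{x\}$ is Noetherian, Tate's method of killing cycles gives a resolution $K\{x\}[y]$ of finite type. Given two resolutions, one constructs a quasi-isomorphism between them generator by generator. Now apply Lemma \ref{lem:qis} and Theorem \ref{thm:main}.
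\end{proof}

\begin{example}
The homotopy classes of endomorphisms of $K[-1]$ in $\mathbf{Lie}$ are the convergent series $xK\{x\}$. To see this, let $X$ be the line, with functions $K\{x\}$. By \cite{Brown}, an endomorphism in the homotopy category of $\mathsf{Germ}$ has the form $fa^{-1}$, where $a,f:Z\to X$ and $a$ is a weak equivalence. By Lemma \ref{lem:qis}, taking $H^0$ of functions assigns to it a well-defined series $g\in xK\{x\}$. The functions $f$ and $ga$ on $Z$ differ by a boundary. This boundary defines a homotopy $Z\to PX$, so $fa^{-1}=g$.
\end{example}

\subsection{Abstract and Bounded Quasi-Isomorphisms}
The example shows that forgetting the norms is not a full functor. Nevertheless, it loses no information about isomorphism classes when the cohomology is finite-dimensional. The following lifts the invariance theorem of \cite{GM} from Kuranishi spaces to the Lie algebras themselves.

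\begin{cor}\label{cor:artin}
Let $L,L'\in\mathsf{Lie}$ have finite-dimensional total cohomology. If they are quasi-isomorphic as abstract dg Lie algebras, then they are joined by a zigzag of bounded quasi-isomorphisms of Fredholm Banach dg Lie algebras.
\end{cor}

\begin{proof}
The Kuranishi models $(H,R)$ and $(H',R')$ are minimal $L_\infty$-models of the abstract Lie algebras. So there is a formal isomorphism $f:H\to H'$. It has finitely many coefficients, each a formal series in $v_0$.

Since $R$ has no component in $H^0$, the equation $Df\,R=R'(f)$ involves no derivatives with respect to $v_0$. It is therefore a finite system of analytic equations in $v_0$ and the coefficients of $f$. By Artin's theorem \cite{Artin}, a formal solution of such a system agrees to any given order with a convergent solution. We obtain a convergent morphism with the same linear part as $f$, and this is a weak equivalence. Now apply Theorem \ref{thm:main}.
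\end{proof}

\subsection{Quotient Stacks}
Let $\mathfrak g=\mathrm{Lie}(G)$. Call a Fredholm dg Lie algebra $\mathfrak l$ of $G$-spaces in degrees $\ge0$ a Lie algebra \textbf{with stabiliser $G$} if it comes with an equivariant isomorphism $\mathfrak g\cong H^0(\mathfrak l)$, under which the adjoint action on $\mathfrak l$ is the derivative of the action of $G$. An example is the Sobolev completion of the deformation complex of an anti-self-dual connection on a closed connected four-manifold. There $K=\mathbb R$ and $G$ is the compact stabiliser of the connection.

Choose an invariant closed complement $L^1$ of $d\mathfrak l^0$ in $\mathfrak l^1$, and put $L=L^1\oplus\mathfrak l^{\ge2}$. Then $L\in\mathsf{Lie}_G$, and the inclusion $\mathfrak g\ltimes L\to\mathfrak l$ is a quasi-isomorphism. If $X$ is the Kuranishi model of the slice $L$, then $[X/G]$ is the usual local model for the moduli stack. This is the sense in which $\mathfrak l$ \emph{controls} $[X/G]$.

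\begin{cor}
For every $X\in\mathsf{Germ}_G$, the germ $[X/G]$ is controlled by a Banach dg Lie algebra with stabiliser $G$. Two slices are equivalent in $\mathbf{Lie}_G$ if and only if their Kuranishi models are equivalent in $\mathbf{Germ}_G$.
\end{cor}

\begin{proof}
Let $L$ correspond to $X$ under Theorem \ref{thm:main}. Each $L^i$ is a $G$-space, so $\mathfrak g$ acts by bounded derivations, and we take $\mathfrak l=\mathfrak g\ltimes L$. The second assertion is part of Theorem \ref{thm:main}.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\subsection{A Counterexample in Degree Zero}
One might hope to treat automorphisms by allowing both Lie algebras and $L_\infty$-algebras to start in degree zero. The analogue of Theorem \ref{thm:A} is then false, even in finite dimensions.

\begin{prop}\label{prop:counter}
Let $E=\mathfrak{sl}_2(\mathbb C)\oplus\mathbb Cb\oplus\mathbb Ca$, in degrees $0$, $1$ and $3$. Give it the $L_\infty$-structure whose only operations are the bracket of $\mathfrak{sl}_2$ and
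$$\ell_4(x,y,z,a)=\langle x,[y,z]\rangle\,b,$$
where $\langle-,-\rangle$ is the Killing form. Then $E$ is not quasi-isomorphic to any Fredholm Banach dg Lie algebra in degrees $\ge0$.
\end{prop}

\begin{proof}
Suppose $\mathfrak l$ is such a Lie algebra. Then $\mathfrak{sl}_2=H^0(\mathfrak l)\subset\mathfrak l^0$ acts on each $\mathfrak l^i$ by bounded operators. The action integrates to a norm-continuous action of $SU(2)$. Averaging the projections onto cycles and boundaries gives an equivariant contraction $(\jmath,\varpi,h)$ as in Proposition \ref{prop:kuranishi}. For $x\in\mathfrak{sl}_2$ we then have
$$h[x,\jmath(-)]=0,\qquad h[x,h(-)]=0,\qquad \varpi[x,h(-)]=0.$$
So the transferred operations $\ell_n$ with $n\ge3$ vanish whenever one argument lies in $\mathfrak{sl}_2$.

The transferred structure is isomorphic to $E$, by some $L_\infty$-isomorphism $f$. Consider the equation for $f$ on $(x,y,z,a)$. Since $E^2$ and $E^{<0}$ vanish, it says that the two operations $\ell_4$ differ, up to linear automorphisms, by the Chevalley--Eilenberg coboundary of $f_3(-,-,a)$. But $\langle x,[y,z]\rangle$ is non-zero in $H^3(\mathfrak{sl}_2,\mathbb C)$. This is a contradiction.
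\end{proof}

\subsection{Further Directions}
Our results do not cover non-reductive stabilisers, for which the splittings and the invariant theory used above are unavailable. Nor do they cover Lie algebras with infinite-dimensional cohomology in some degree, since Theorem \ref{thm:absorb} uses the finite length of the Koszul complex. Finally, the Kuranishi model of a real Banach Lie algebra is real analytic. A version for general $C^\infty$ germs would therefore need a different class of Lie algebras.

\end{document}
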